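# Greedy has ratio 2 for online aggregation with Poisson arrivals, for every monotone service cost

Claude

*Autonomous unpublished manuscript*

## Abstract

Mari, Pawłowski, Ren and Sankowski gave an algorithm with ratio of expectations 210 for multi-level aggregation with Poisson arrivals. Lu, Ren and Liu improved the ratio to 2.111 and extended it to coverage costs. Both algorithms need the arrival rates.

We prove that the greedy rule, which serves a set of requests as soon as their total delay equals their service cost, has ratio 2. This is tight for the rule. The rule does not use the rates, and the bound holds for every monotone service cost and for concave delays. It therefore covers capacitated aggregation, facility location, Steiner forest and set cover with delay. We also prove ratio 4 for adversarial requests with random arrival times, and a constant ratio for online service with delay under Poisson arrivals.

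## 1. Introduction

### 1.1 The model

There is a finite set $I$ of types. A request $r=(i(r),a_r)$ has a type and an arrival time. A schedule partitions the requests into batches and serves each batch no earlier than its last arrival. Serving a batch $B$ at time $s$ costs
$$f(B)+\sum_{r\in B}h_r(s-a_r),\qquad h_r:=h_{i(r)}.$$
The first term is the service cost and the second is the delay cost. We assume:

* **(F)** The value $f(B)\in[0,\infty]$ depends only on the multiset of types in $B$. The function $f$ is monotone under inclusion, $f(\emptyset)=0$, and $c_i:=f(\{i\})\in(0,\infty)$.
* **(H)** Each $h_i$ is continuous, strictly increasing and unbounded, with $h_i(0)=0$. For some $\kappa\ge1$, we have $h_i(u+v)\le\kappa\,(h_i(u)+h_i(v))$ for all $i$ and all $u,v\ge 0$.

Linear and concave delays have $\kappa=1$. The delay $t^p$ with $p\ge1$ has $\kappa=2^{p-1}$. Put $\Delta_i=h_i^{-1}(c_i)$. Below, "linear delay" means $h_i(t)=t$.

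In *multi-level aggregation* (MLA) [3], the types are the non-root vertices of an edge-weighted rooted tree. The cost $f(B)$ is the weight of the subtree spanning $B$ and the root.

In the *Poisson model*, each type $i$ arrives during $[0,\tau]$ as an independent Poisson process of rate $\lambda_i>0$. Write $\Lambda=\sum_i\lambda_i$. Let OPT be the optimal offline cost of the realized input. The *ratio of expectations* of an online algorithm is $\limsup_{\tau\to\infty}\mathbb E\,\mathrm{ALG}/\mathbb E\,\mathrm{OPT}$.

We study the following rule, which is classical for a single edge [10].

> **Greedy.** Whenever the accumulated delay cost of a nonempty set $B$ of pending requests reaches $f(B)$, serve $B$.

### 1.2 Previous results

For adversarial MLA on trees of depth $D$, the best known competitive ratio is $2D$, due to Ahmadian, Chawla, Kumar, Purohit and Zhang [4].

Mari, Pawłowski, Ren and Sankowski [1] introduced Poisson MLA. The best previous bound is due to Lu, Ren and Liu [2]. It holds for coverage costs, where each type needs a fixed set of resources and a batch pays for their union. They also prove a lower bound of about 1.409 for all online algorithms.

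| | Ratio | Service cost | Delay | Rates |
|---|---|---|---|---|
| Mari et al. [1] | 210 | rooted tree | linear | known |
| Lu, Ren, Liu [2] | 2.111 | coverage | linear | known |
| **Theorem 1** | **2** | **any monotone cost** | **concave** | **not used** |

Mari et al. ask whether Greedy has a constant ratio on trees. They also ask whether any algorithm has a constant ratio for MLA with edge capacities or several roots, facility location, Steiner tree and forest, and online service with delay.

### 1.3 New results

Let DEL be the total delay cost of Greedy.

**Theorem 1.** Assume (F) and (H). In the Poisson model, for every $\tau>0$,
$$\mathbb E\,\mathrm{GREEDY}\le 2\,\mathbb E\,\mathrm{DEL},\qquad \mathbb E\,\mathrm{DEL}\le \kappa\,\mathbb E\,\mathrm{OPT}+\sum_i\lambda_ic_i\Delta_i .$$
The ratio of expectations of Greedy is at most $2\kappa$. For linear delay its worst-case ratio is exactly 2, already over single-edge trees.

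The theorem needs neither submodularity nor a metric. It gives ratio 2 for each of the following problems with linear or concave delay.

* **MLA and coverage costs**, improving [1, 2].
* **MLA with edge capacities.** Set $f(B)=\infty$ if $B$ overloads an edge.
* **MLA with several roots.** Let $f(B)$ be the cost of the cheapest forest joining each request to a root.
* **Facility location, Steiner tree, Steiner forest and set cover with delay.** We use the models of [5, 6, 7], in which a purchase lasts for one service. Let $f(B)$ be the optimum of the static problem on $B$.

In some of these models, a purchase automatically serves every pending request it satisfies. Greedy can keep such requests in its own records as if they were still pending. Its true cost is then no larger than the cost we analyze.

For linear delay, the next service time in the absence of new arrivals is the minimum of $(f(B)+\sum_{r\in B}a_r)/|B|$ over nonempty pending sets $B$. For submodular costs, including MLA, this is computable in polynomial time by submodular minimization. For set cover and facility location, the minimum is attained using one set or one facility, and is found by sorting. We make no running-time claim for general $f$.

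The next theorem lets an adversary choose the requests.

**Theorem 2.** Assume (F) and linear delay. Fix any $n$ requests, and give them independent uniform arrival times in $[0,\tau]$. Then
$$\mathbb E\,\mathrm{GREEDY}\le 4\,\mathbb E\,\mathrm{OPT}+\frac2\tau\sum_r c_{i(r)}^2 .$$

In *online service with delay* [8], one server moves in a finite metric space and serves a request by visiting it. Movement is instantaneous, and the cost is distance plus delay. For adversarial input, an $O(\log n)$ ratio is known on $n$ points [9].

**Theorem 3.** Consider online service with linear delay and Poisson arrivals of known rates, with at least two points of positive rate. There is a deterministic algorithm with ratio of expectations at most 54 on every finite metric.

### 1.4 The idea

A request that is still pending has had no effect on Greedy. It would also still be pending had it arrived later. These two facts give an exact identity for the law of the ages of the pending requests.

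The identity shows that the same law is stationary for a second process, in which ages run *backwards* and each arrival starts at a random positive value. These starting values form a feasible dual solution for the offline problem. Their expected value per unit time equals the rate at which Greedy accumulates delay.

Several tools are borrowed. Lemma 4 is the usual weak duality for covering problems with delay; see, for example, [11]. Identity (2) has the form of the Georgii–Nguyen–Zessin equation [12]. The second process is inspired by time reversal in queueing [13] and by spatial birth-and-death processes [14].

We use two standard facts about point processes.

* **Mecke's formula** [15, Theorem 4.1]. If $\sigma$ is a Poisson process with finite intensity measure $\eta$, then $\mathbb E\sum_{r\in\sigma}G(r,\sigma-r)=\int\mathbb E\,G(r,\sigma)\,\eta(dr)$ for every measurable $G$ that is nonnegative or bounded.
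* **Laplace functionals** [16, Chapter 12]. The law of a finite point process $X$ on $I\times(0,\infty)$ is determined by the values $\mathbb E\exp(-\sum_{x\in X}\varphi(x))$ for continuous, compactly supported $\varphi\ge0$. By uniform approximation, continuously differentiable $\varphi$ suffice.

## 2. Two deterministic lemmas

A *configuration* is a finite multiset of points $(i,b)\in I\times(0,\infty)$. By convention, adding a point $(i,0)$ changes nothing. A configuration $X$ is **safe** if
$$\sum_{(i,b)\in Y}h_i(b)\le f(Y)\qquad\text{for all }Y\subseteq X,$$
where $f(Y)$ is evaluated on the types in $Y$. Deleting points or decreasing their second coordinates preserves safety.

**Lemma 4 (weak duality).** Let $\alpha_r\ge0$ be given for each request. Suppose that for every time $s$ the configuration
$$\{(i(r),\ \alpha_r-(s-a_r)) : a_r\le s<a_r+\alpha_r\}$$
is safe. Then $\sum_r h_r(\alpha_r)\le\kappa\,\mathrm{OPT}$.

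*Proof.* Let an optimal schedule serve $B$ at time $s$. By (H),
$$\sum_{r\in B}h_r(\alpha_r)\le\kappa\sum_{r\in B}h_r(s-a_r)+\kappa\sum_{r\in B}h_r\big((\alpha_r-(s-a_r))^+\big).$$
Let $B'\subseteq B$ index the nonzero terms of the last sum. By safety and monotonicity, that sum is at most $f(B')\le f(B)$. Now sum over the batches. ∎

We next describe Greedy formally. For a nonempty set $B$ of requests, define its *maturity time*
$$T(B)=\min\Big\{s\ge\max_{r\in B}a_r:\ \sum_{r\in B}h_r(s-a_r)\ge f(B)\Big\},$$
with $T(B)=\infty$ if $f(B)=\infty$. Greedy scans the sets in increasing order of maturity time. Ties are broken by a fixed lexicographic order on sets of requests. It *accepts* a set if that set is disjoint from all sets accepted earlier, and serves it at its maturity time.

This is an online algorithm. A request of type $i$ waits at most $\Delta_i$, because its singleton matures then. The service cost of each batch is at most its delay cost, so
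$$\mathrm{GREEDY}\le2\,\mathrm{DEL}.$$

A request is *pending at $t$* if it arrives by time $t$ and is served strictly after $t$. For an input $\sigma$, let
$$Q_t(\sigma)=\{(i(r),\,t-a_r): r\text{ is pending at }t\}.$$

**Lemma 5.** The configuration $Q_t(\sigma)$ is always safe. Moreover, suppose that an additional request $r=(i,a)$ is pending at $t$ in the run on $\sigma+r$. Then:

1. The runs on $\sigma$ and $\sigma+r$ serve the same batches up to and including time $t$. Hence $Q_t(\sigma+r)=Q_t(\sigma)+(i,t-a)$.
2. For every $a'\in(a,t]$, an additional request $r'=(i,a')$ is pending at $t$ in the run on $\sigma+r'$.

*Proof.* A nonempty set $B$ of requests pending at $t$ has $T(B)>t$, since otherwise the scan would have accepted it. This gives safety.

Rejected sets have no influence on the scan. So the scans of $\sigma$ and $\sigma+r$ accept the same sets until a set containing $r$ is accepted. This proves part 1.

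For part 2, suppose that $r'$ is served at a time $u\le t$, in a batch $B+r'$. By the preceding observation, the runs on $\sigma+r'$, $\sigma$ and $\sigma+r$ serve the same batches strictly before $u$. Hence, in the run on $\sigma+r$, no member of $B+r$ is served before $u$.

Let $C$ consist of $r$ and the members of $B$ that arrive strictly before $u$. Requests arriving at $u$ have zero delay at $u$, and $h_i(u-a)>h_i(u-a')$. So the delay cost of $C$ at time $u$ strictly exceeds that of $B+r'$. The latter is at least $f(B+r')\ge f(C)$.

All members of $C$ arrive strictly before $u$, so continuity gives $T(C)<u$. The scan of $\sigma+r$ therefore accepts $C$. This contradicts the assumption that $r$ is pending at $t$. ∎

## 3. Proof of Theorem 1

Let $\sigma$ be the Poisson input. Fix $t\in(0,\tau]$ and $i\in I$. Let $A_i(t)$ be the Lebesgue measure of the set of $b\in(0,t)$ for which the request $(i,t-b)$, added to $\sigma$, is pending at $t$. By Lemma 5(2), for all but finitely many $b\in(0,t)$,
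$$(i,t-b)\text{ is pending at }t\text{ when added to }\sigma\quad\Longleftrightarrow\quad b<A_i(t).\tag{1}$$
Define
$$m(t)=\sum_i\lambda_i\,\mathbb E\,h_i(A_i(t)).$$
We bound the delay of Greedy from above, and OPT from below, in terms of $m$.

### 3.1 The delay of Greedy

**Lemma 6.** $\displaystyle \mathbb E\,\mathrm{DEL}\le\int_0^\tau m(t)\,dt+\sum_i\lambda_ic_i\Delta_i$.

*Proof.* Let $\ell_i(a)\le\Delta_i$ be the waiting time of the request $(i,a)$ when it is added to $\sigma$. By Mecke's formula,
$$\mathbb E\,\mathrm{DEL}=\sum_i\lambda_i\,\mathbb E\int_0^\tau\!\!\int_0^\infty\mathbf 1[b<\ell_i(a)]\,dh_i(b)\,da .$$
In the region $a+b>\tau$, the integrand vanishes unless $b<\Delta_i$ and $a>\tau-\Delta_i$. This region contributes at most $c_i\Delta_i$ to the double integral.

In the remaining region, substitute $t=a+b$. The measure $dh_i$ has no atoms, so by (1) the contribution is
$$\int_0^\tau\!\!\int_0^t\mathbf 1[b<A_i(t)]\,dh_i(b)\,dt=\int_0^\tau h_i(A_i(t))\,dt.\qquad∎$$

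### 3.2 The law of the pending requests

Fix $t\in(0,\tau]$ throughout Sections 3.2 and 3.3. Write $Q=Q_t(\sigma)$ and $A_i=A_i(t)$, and let $\pi$ be the law of $Q$.

**Lemma 7.** The configuration $Q+(i,A_i)$ is safe for each $i$. For every bounded measurable $G$,
$$\mathbb E\sum_{x\in Q}G(x,Q-x)=\sum_i\lambda_i\,\mathbb E\int_0^{A_i}G\big((i,b),Q\big)\,db.\tag{2}$$

*Proof.* If $A_i=0$, the first claim is the safety of $Q$. Otherwise, by (1) and Lemma 5, the configuration $Q+(i,b)=Q_t(\sigma+(i,t-b))$ is safe for almost every $b<A_i$. Let $b\uparrow A_i$ and use the continuity of $h_i$.

By Lemma 5(1), the sum on the left of (2) almost surely equals
$$\sum_{r\in\sigma}\mathbf 1[r\text{ is pending at }t]\;G\big((i(r),t-a_r),\,Q_t(\sigma-r)\big).$$
Apply Mecke's formula and then (1). ∎

### 3.3 The shadow process

Let $\nu_i(X,\cdot)$ be the conditional law of $A_i$ given $Q=X$. By Lemma 7, for $\pi$-almost every $X$, a sample $\alpha\sim\nu_i(X,\cdot)$ makes $X+(i,\alpha)$ safe almost surely. For all other $X$, redefine $\nu_i(X,\cdot)$ to be the point mass at $0$.

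Take a fresh Poisson input on $[0,\tau]$. Define the *shadow process* $(X_s)_{s\ge0}$ on this input as follows.

* Draw $X_0$ from $\pi$, independently of the input.
* As time passes, decrease all second coordinates at unit speed. Delete a point when it reaches $0$.
* When a request $r$ of type $i$ arrives and finds the configuration $X$, draw $\alpha_r\sim\nu_i(X,\cdot)$ using fresh randomness. Add the point $(i,\alpha_r)$.

By construction, almost surely $X_s$ is safe for all $s$.

**Lemma 8.** For every $s\in[0,\tau]$, the law of $X_s$ is $\pi$.

*Proof.* Let $F_u$ be the map that decreases all second coordinates by $u$ and deletes the points that become nonpositive. Let $J$ be the Markov kernel of one arrival: choose $i$ with probability $\lambda_i/\Lambda$, and add $(i,\alpha)$ with $\alpha\sim\nu_i(X,\cdot)$. We write $\mu JF_u$ for the law obtained from $\mu$ by applying $J$ and then $F_u$, and $\mu(\Phi)$ for $\int\Phi\,d\mu$.

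We first show that
$$\pi=e^{-\Lambda s}\,\pi F_s+\int_0^s\Lambda e^{-\Lambda u}\,\pi JF_u\,du.\tag{3}$$

Let $g_i:\mathbb R\to(0,1]$ be continuously differentiable and equal to $1$ outside a compact subset of $(0,\infty)$. For $u\ge0$, put
$$\Phi_u(X)=\prod_{(i,b)\in X}g_i(b-u).$$
Then $\Phi_u=\Phi_0\circ F_u$. The derivative of $\Phi_u(Q)$ in $u$ is bounded by a constant times $|Q|$, which is integrable. So we may differentiate under the expectation:
$$\begin{aligned}
\frac d{du}\,\pi(\Phi_u)
&=-\,\mathbb E\sum_{(i,b)\in Q}g_i'(b-u)\,\Phi_u\big(Q-(i,b)\big)\\
&=-\sum_i\lambda_i\,\mathbb E\Big[\Phi_u(Q)\int_0^{A_i}g_i'(b-u)\,db\Big]\\
&=-\sum_i\lambda_i\,\mathbb E\big[\Phi_u(Q)\,\big(g_i(A_i-u)-1\big)\big]\\
&=\Lambda\,\pi(\Phi_u)-\Lambda\,(\pi J)(\Phi_u).
\end{aligned}$$
The second line is (2). The third uses $g_i(-u)=1$. The fourth uses the definition of $\nu_i$.

Multiply by $e^{-\Lambda u}$ and integrate over $[0,s]$. This gives
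$$\pi(\Phi_0)=e^{-\Lambda s}\pi(\Phi_s)+\int_0^s\Lambda e^{-\Lambda u}(\pi J)(\Phi_u)\,du.$$
Thus the two probability measures in (3) have the same Laplace functional, which proves (3).

Now let $\mu_s$ be the law of $X_s$. With probability $e^{-\Lambda s}$ there is no arrival in $[0,s]$. The last arrival occurs at time $s-u$ with density $\Lambda e^{-\Lambda u}$. Given that time, the earlier arrivals form a Poisson process on $[0,s-u)$, so the last arrival finds a configuration with law $\mu_{s-u}$. Therefore
$$\mu_s=e^{-\Lambda s}\,\pi F_s+\int_0^s\Lambda e^{-\Lambda u}\,\mu_{s-u}JF_u\,du.\tag{4}$$

Let $\varepsilon=\sup_{s\le\tau}\|\mu_s-\pi\|_{TV}$. Markov kernels do not increase total variation distance. Subtracting (3) from (4) therefore gives $\varepsilon\le(1-e^{-\Lambda\tau})\,\varepsilon$. Hence $\varepsilon=0$. ∎

**Lemma 9.** $\tau\,m(t)\le\kappa\,\mathbb E\,\mathrm{OPT}$.

*Proof.* For the values $\alpha_r$ drawn by the shadow process, the configuration in Lemma 4 is contained in $X_s$, so it is safe. Hence $\sum_rh_r(\alpha_r)\le\kappa\,\mathrm{OPT}$ on the fresh input.

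By Mecke's formula and Lemma 8,
$$\mathbb E\sum_rh_r(\alpha_r)=\int_0^\tau\sum_i\lambda_i\,\mathbb E\!\int h_i(\alpha)\,\nu_i(X_s,d\alpha)\,ds=\tau\sum_i\lambda_i\,\mathbb E\,h_i(A_i)=\tau\,m(t).$$
The fresh input has the same law as $\sigma$, which proves the lemma. ∎

### 3.4 Completing the proof

Lemma 9 holds for every $t\in(0,\tau]$. Averaging over $t$ gives $\int_0^\tau m(t)\,dt\le\kappa\,\mathbb E\,\mathrm{OPT}$. Together with Lemma 6, this proves the bound on $\mathbb E\,\mathrm{DEL}$.

For $\tau\ge1$, the number $m(1)$ does not depend on $\tau$. It is positive, because $A_i(1)=\min(1,\Delta_i)$ when nothing arrives in $[0,1]$. By Lemma 9, $\mathbb E\,\mathrm{OPT}$ therefore grows at least linearly in $\tau$. The additive constant vanishes in the ratio, which is at most $2\kappa$.

For tightness, take one edge of weight $1$, with rate $\lambda$ and linear delay. A request with no other arrival within one time unit on either side is served alone at age $1$, at total cost $2$. So $\mathbb E\,\mathrm{GREEDY}\ge2\lambda\tau e^{-2\lambda}$. Immediate service shows that $\mathbb E\,\mathrm{OPT}\le\lambda\tau$. The ratio is thus at least $2e^{-2\lambda}$, which tends to $2$ as $\lambda\to0$. ∎

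## 4. Adversarial requests with random times: proof of Theorem 2

We convert the waiting intervals of Greedy into a dual solution one request at a time, as in Lindeberg's replacement method. Each step uses the following inequality.

**Lemma 10.** Let $L$ be a measurable function from intervals $(x,y]\subseteq[0,\tau]$ to $[0,\infty]$. Assume that $L$ is monotone under inclusion and $L(\emptyset)=0$. Put
$$p(x)=\sup_{y\in[x,\tau]}\big(y-x-L(x,y]\big),\qquad q(y)=\sup_{x\in[0,y]}\big(2(y-x)-L(x,y]\big).$$
Then $\int_0^\tau p\le\int_0^\tau q$.

*Proof.* Both functions are nonnegative. Call $(2c-d,d)$ the *double* of the interval $(c,d)$.

Fix $v>0$ and suppose that $p(x)>v$. Choose $y$ with $y-x>v+L_0$, where $L_0=L(x,y]$. Every $z$ in the interval $(x+v+L_0/2,\ y)$ satisfies
$$q(z)\ge2(z-x)-L_0>2v.$$
This interval has length greater than $L_0/2$, so its double contains $x+v$.

Thus the set $\{p>v\}$, shifted by $v$, is covered by the doubles of the components of the interior of $\{q>2v\}$. In Lebesgue measure,
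$$|\{p>v\}|\le2\,|\{q>2v\}|.$$
Integrate over $v>0$. ∎

Number the requests $1,\dots,n$, and let $U_1,\dots,U_n$ be their arrival times. A *packing* assigns to each request $r$ a possibly empty interval $(x_r,y_r]\subset\mathbb R$ so that
$$\{(i(r),\,s-x_r): x_r<s\le y_r\}$$
is safe for every $s$. Each interval in a packing has length at most $c_{i(r)}$. Replacing an interval by a subinterval gives another packing.

For $0\le k\le n$, let $H_k$ be the supremum of
$$2\sum_{r\le k}(y_r-x_r)+\sum_{r>k}(y_r-x_r)$$
over packings with $y_r=U_r$ for $r\le k$ and $x_r=U_r$ for $r>k$. These suprema, and the function $W$ below, are semialgebraic and hence measurable.

**The case $k=0$.** The waiting intervals of Greedy form a packing, by Lemma 5 and continuity. So $\mathrm{DEL}\le H_0$.

**The case $k=n$.** Given a packing with $y_r=U_r$ for all $r$, put $a_r=\tau-U_r$ and $\alpha_r=y_r-x_r$. The configuration of Lemma 4 at time $s$ is exactly the configuration of the packing at time $\tau-s$. So $H_n$ is at most twice the optimum for the arrival times $\tau-U_r$. These times have the same joint law as the $U_r$, which gives $\mathbb E H_n\le2\,\mathbb E\,\mathrm{OPT}$.

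**From $k-1$ to $k$.** Fix all $U_r$ with $r\ne k$. These requests have the same constraints and coefficients in $H_{k-1}$ and $H_k$. Let $W(E)$ be the supremum of their contribution when request $k$ is assigned the interval $E$, with $W(E)=-\infty$ if this is impossible. Then $L(E)=W(\emptyset)-W(E)$ satisfies the hypotheses of Lemma 10.

Write $c=c_{i(k)}$. The interval of request $k$ has length at most $c$, so
$$H_{k-1}\le W(\emptyset)+p(U_k)+c\,\mathbf 1[U_k>\tau-c],\qquad H_k\ge W(\emptyset)+q(U_k).$$
Since $U_k$ is uniform, Lemma 10 gives $\mathbb E H_{k-1}\le\mathbb E H_k+c^2/\tau$.

Summing over $k$ yields $\mathbb E\,\mathrm{DEL}\le2\,\mathbb E\,\mathrm{OPT}+\sum_rc_{i(r)}^2/\tau$. Theorem 2 follows from $\mathrm{GREEDY}\le2\,\mathrm{DEL}$. ∎

## 5. Online service with delay: proof of Theorem 3

Let $d$ be the metric and $\Gamma$ its diameter. Choose a point $\rho$ and a radius $R$, with $R$ as small as possible, so that the closed ball of radius $R$ around $\rho$ has total rate at least $\Lambda/2$.

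**The algorithm.** The server rests at $\rho$ and serves requests there immediately. For the other requests, let $f(B)$ be the length of a shortest walk that starts at $\rho$ and visits $B$. This function satisfies (F). Run Greedy with cost $f$, and serve each batch by following its walk and returning to $\rho$.

Apart from the initial move to $\rho$, the algorithm pays at most $3\,\mathrm{DEL}$. Let $\mathrm{OPT}_f$ be the offline optimum of the batch problem with cost $f$. By Theorem 1,
$$\mathbb E\,\mathrm{ALG}\le3\,\mathbb E\,\mathrm{OPT}_f+O(1),\tag{5}$$
where the last term does not depend on $\tau$.

For each input, fix an optimal offline server schedule that finishes by time $\tau$. Let its expected travel be $S\tau$ and its expected delay be $D\tau$. Put
$$\bar S=S+\Gamma/\tau,\qquad M=\sum_i\lambda_i\,d(i,\rho)>0.$$

**Lemma 11.** $\mathbb E\,\mathrm{OPT}_f\le\tau\min\big(M,\ 2\bar S+D+2\sqrt M\big)$.

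*Proof.* Immediate service gives the first bound.

For the second, list the requests away from $\rho$ in the order in which the offline server serves them. For request $k$, let $s_k$ be its service time, $z_k$ the distance the server has travelled on reaching it, and $R_k$ its distance from $\rho$. Put $u_k=z_k+\sqrt M\,s_k$.

Split the list into consecutive batches. A batch that starts with request $k$ contains all $j\ge k$ with $u_j\le u_k+R_k$. Serve each batch at the original service time of its last member.

The service cost of this batch is at most $R_k$ plus the server's travel within the batch. The next batch starts at a value of $u$ exceeding $u_k+R_k$. So the terms $R_k$ sum to at most the total travel plus $\sqrt M\tau+\Gamma$. The expected service cost is therefore at most $\tau(2\bar S+\sqrt M)$.

The additional delay of member $j$ is at most
$$\frac{u_k+R_k-u_j}{\sqrt M}\le\frac{R_k-(z_j-z_k)}{\sqrt M}\le\frac{R_j}{\sqrt M},$$
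by the triangle inequality. These bounds sum to $\tau\sqrt M$ in expectation. ∎

**Lemma 12.** Let $K=\max(1,25D)$. Then $M\le10K\bar S$.

*Proof.* We first prove a general estimate. Let $d'$ be a pseudometric, and let $S'\tau$ be the expected travel of the offline server measured in $d'$. Let $0\le\lambda_i'\le\lambda_i$ have sum $\Lambda'>0$. Suppose that two independent samples from $\lambda'/\Lambda'$ are at $d'$-distance at least $w>0$ with probability at least $1/2$. We claim that
$$\Lambda'\le\frac{20}3K\Big(\frac{S'}w+\frac1\tau\Big).\tag{6}$$

Mark each request of type $i$ independently with probability $\lambda_i'/(K\lambda_i)$. The marked requests form a Poisson process of rate $\mu=\Lambda'/K$. Let $N$ be their number, and let $\delta_1,\dots,\delta_N$ be their offline delays, in order of arrival. Then $\mathbb E\sum_k\delta_k\le D\tau/K\le\tau/25$.

Extend the marked process independently beyond $\tau$. Let $G_k$ be the time between its arrivals $k$ and $k+1$. Call $k$ *far* if these two requests are at $d'$-distance at least $w$. Call $k\le N$ *prompt* if $\delta_k<G_k$.

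Prompt requests are served in their order of arrival. Hence the number of far $k<N$ with both $k$ and $k+1$ prompt is at most $Z'/w$, where $Z'$ is the total travel in $d'$. If $k<N$ and one of $k$, $k+1$ is not prompt, then $\min(G_k,G_{k+1})\le\delta_k+\delta_{k+1}$. Therefore
$$\sum_{k\le N}\mathbf 1[k\text{ is far}]\,\min\big(1,\ 2\mu\min(G_k,G_{k+1})\big)\le1+\frac{Z'}w+4\mu\sum_{k\le N}\delta_k.$$

The event $\{k\le N\}$, the event that $k$ is far, and the pair $(G_k,G_{k+1})$ are independent. The variable $2\mu\min(G_k,G_{k+1})$ is exponential with mean $1$. So the left side has expectation at least $\mu\tau(1-e^{-1})/2\ge0.31\,\mu\tau$. The right side has expectation at most $1+S'\tau/w+0.16\,\mu\tau$. This proves (6).

We apply (6) in two ways. First, if $R>0$, every open ball of radius $R$ has rate less than $\Lambda/2$, by the minimality of $R$. Taking $d'=d$, $\lambda'=\lambda$ and $w=R$ gives
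$$\Lambda R\le\tfrac{20}3K\bar S.$$
This also holds when $R=0$.

Second, let $\Lambda(y)$ be the total rate at distance more than $y$ from $\rho$. Fix $y\ge R$ with $\Lambda(y)>0$, and note that $\Lambda(y)\le\Lambda/2$. Let $d'$ be the $0$–$1$ cut pseudometric separating the closed ball of radius $y$ around $\rho$ from its complement. Let $S_y$ be the corresponding value of $S'$. Keep the rates outside the ball, and scale the rates inside it down to total $\Lambda(y)$. With $w=1$, (6) gives
$$\Lambda(y)\le\tfrac{10}3K\,(S_y+1/\tau).$$

By the triangle inequality, $\int S_y\,dy\le S$. Hence
$$M=\int_0^\Gamma\Lambda(y)\,dy\le\Lambda R+\int_R^\Gamma\Lambda(y)\,dy\le\tfrac{20}3K\bar S+\tfrac{10}3K\bar S=10K\bar S.\qquad∎$$

We can now finish the proof. If $K=1$, then $M\le10\bar S$. Otherwise $M\le250\,\bar SD$, so $2\sqrt M\le16(\bar S+D)$. In both cases, Lemma 11 gives
$$\mathbb E\,\mathrm{OPT}_f\le18\,\tau(\bar S+D)=18\,(\mathbb E\,\mathrm{OPT}+\Gamma),$$
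where OPT is the optimal cost of the server problem. By Section 3.4, $\mathbb E\,\mathrm{OPT}_f\to\infty$, so $\mathbb E\,\mathrm{OPT}\to\infty$ as well. Together with (5), this gives a ratio of expectations of at most $54$. ∎

## 6. What remains open

With the lower bound of [2], the optimal ratio of expectations for linear delay now lies between about $1.409$ and $2$, both for MLA and for arbitrary monotone costs. By Theorem 1, going below $2$ requires an algorithm other than Greedy. Our results do not cover hard deadlines, which violate (H), or online service with several mobile servers.
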